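\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}\newcommand{\CO}{\mathcal O}\newcommand{\CR}{\mathcal R}
\newcommand{\bH}{\mathbf H}\newcommand{\SD}{\mathscr D}
\newcommand{\Hf}{H^1_{\rm f}}\newcommand{\he}{\hat\varepsilon}
\newcommand{\Iw}{{\rm Iw}}\newcommand{\cris}{D_{\rm crys}}\newcommand{\dR}{D_{\rm dR}}
\DeclareMathOperator{\Lag}{Lag}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\pr}{pr}
\newtheorem{thm}{Theorem}[section]\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The local sign decomposition in arbitrary rank and the Zariski closure of Bloch--Kato subgroups}
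\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Burungale, Kobayashi, Nakamura and Ota showed that two complementary Lagrangian lines interpolate the Bloch--Kato subgroups in a generic family of symplectic self-dual representations of $G_{\Q_p}$ of rank two. We determine the variation of Bloch--Kato subgroups in every rank $2n$. The exterior power $\bigwedge^nH^1$ has a unique functorial sign decomposition. It labels the two families of Lagrangians, and the completed epsilon constant determines the family of the Bloch--Kato subgroup. This sign is the only constraint: over the universal deformation ring of any semisimple residual representation, the Bloch--Kato subgroups of a given sign are Zariski dense in the whole corresponding family, which has relative dimension $n(n-1)/2$. As a consequence we obtain a Rubin-type description of the two summands by dual exponential maps.
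\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper determines how Bloch--Kato subgroups vary in universal families of symplectic self-dual $p$-adic representations of $G_{\Q_p}$ of arbitrary rank. Throughout, $p$ is an odd prime and $H^i(-)=H^i(\Q_p,-)$.

\subsection{Overview}
The Bloch--Kato subgroup $\Hf(V)\subset H^1(V)$ is defined for one de Rham representation $V$ at a time, whereas Iwasawa theory needs local conditions over a family. For a Panchishkin family a subrepresentation supplies them. For symplectic self-dual families of rank two, Burungale, Kobayashi, Nakamura and Ota \cite[Thm.~1.3]{BKNO} found a substitute. If $T$ is generic, then $H^1(T)=H^1_+(T)\oplus H^1_-(T)$ functorially, and at a de Rham point the Bloch--Kato subgroup is the summand with sign $-\he$, where $\he$ is the completed epsilon constant. They pose the problem of finding an analogue in higher rank \cite[\S1.5]{BKNO}.

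A split quadratic space of dimension $2n$ has two families of Lagrangians, each of dimension $n(n-1)/2$. The problem therefore has two parts. One is to label the families functorially and to locate $\Hf$ in one of them. The other is invisible in rank two: to find the subvariety of that family which the Bloch--Kato subgroups fill out. A literal analogue of the rank two theorem would make it a point. We settle both parts, and the subvariety turns out to be the whole family.

\subsection{Local sign decomposition}
\subsubsection{Set up}
As in \cite{BKNO}, a coefficient ring $R$ is either a complete Noetherian semi-local $\Z_p$-algebra with finite residue fields, or a finite product of finite extensions of $\Q_p$. A \emph{pair} $(R,T)$ of rank $2n$ is a continuous representation of $G_{\Q_p}$ on a free $R$-module $T$ of rank $2n$, with a perfect equivariant alternating pairing $T\times T\to R(1)$.

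Let $U_T\subset\Spec R$ be the complement of the support of $H^2(T)$. The pair is \emph{generic} if $U_T=\Spec R$. By Tate duality, $H^1(T)$ is a vector bundle of rank $2n$ on $U_T$ which commutes with base change, and its Tate pairing is perfect and symmetric. Let $\Lag(T)\to U_T$ be the scheme of its Lagrangian subbundles.

The cyclotomic character $\chi_{\rm cyc}$ has Hodge--Tate weight $1$. For a de Rham symplectic self-dual $V$, put $\he(V)=\Gamma(V)\varepsilon(V)$. Here $\varepsilon(V)=\pm1$ is the root number of the Weil--Deligne representation, and $\Gamma(V)=(-1)^s$ with $s$ the sum of the non-positive Hodge--Tate weights.

\subsubsection{Main results}
\begin{thm}\label{A}
For every pair $(R,T)$ of rank $2n$ there is a decomposition over $U_T$
\[
{\textstyle\bigwedge^n}H^1(T)=\bH_+(T)\oplus\bH_-(T)
\]
into subbundles of rank $\frac12\binom{2n}{n}$ with the following properties.
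\begin{enumerate}
\item[1)] $\Lag(T)$ is the disjoint union of $\Lag_\pm(T)=\{L:\det L\subset\bH_\pm(T)\}$. Both are smooth and projective over $U_T$, with geometrically connected fibres of dimension $n(n-1)/2$. We say that $L\in\Lag_\pm(T)$ has sign $\pm1$.
\item[2)] Signs of Lagrangians multiply in orthogonal direct sums of pairs.
\item[3)] The decomposition is compatible with isometries and with base change along continuous homomorphisms $R\to R'$.
\item[4)] If $V$ is de Rham and $H^0(V)=0$, then $\Hf(V)$ has sign $(-1)^n\he(V)$.
\end{enumerate}
Properties 3) and 4) determine the decomposition uniquely.
\end{thm}

Let $\bar\rho:G_{\Q_p}\to{\rm GSp}_{2n}(\F)$ have multiplier $\chi_{\rm cyc}$ mod $p$, with $\F$ finite. Let $\T$ be its universal framed deformation with multiplier $\chi_{\rm cyc}$, over the ring $R^\square$. For a closed point $x$ of $\Spec R^\square[1/p]$, write $V_x$ for the fibre of $\T$. The central result of the paper is the converse of property 4).

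\begin{thm}\label{B}
Let $\bar\rho$ be semisimple and $\epsilon\in\{\pm1\}$. The points $(x,\Hf(V_x))$, where $x\in U_\T$ is crystalline and $(-1)^n\he(V_x)=\epsilon$, are Zariski dense in $\Lag_\epsilon(\T)$. The same holds for an arbitrary $\bar\rho$ which has a crystalline lift $V$ with multiplier $\chi_{\rm cyc}$, distinct Hodge--Tate weights and $(-1)^n\he(V)=\epsilon$.
\end{thm}

After a finite extension of scalars, every symplectic self-dual $V$ has a self-dual lattice with semisimple reduction (Lemma~\ref{lattice}). So if $H^0(V)=0$, then \emph{every} Lagrangian of $H^1(V)$ lies in the Zariski closure of the Bloch--Kato subgroups of its sign.

\begin{remark}\noindent
\begin{itemize}
\item[i)] For $n=1$ the scheme $\Lag_\pm(T)$ is a section. For generic $T$ we recover the decomposition of \cite[Thm.~1.3]{BKNO}, by the uniqueness statement there.
\item[ii)] Theorem~\ref{A} applies to $G_K$ for any finite extension $K/\Q_p$, by Shapiro's lemma. For $T$ of rank $2n$ it decomposes $\bigwedge^{d}H^1(K,T)$, where $d=n[K:\Q_p]$, and $\Hf(K,V)$ has sign $(-1)^d\he(\Ind_K^{\Q_p}V)$.
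\end{itemize}
\end{remark}

\subsection{Applications}
For a crystalline $x\in U_\T$, let $\exp^*_x$ denote specialization at $x$ followed by the $n$-th exterior power of the dual exponential map. Part i) below is the analogue for $\T$ of Rubin's conjecture on local units (cf.~\cite[Prop.~1.5, \S1.3.2]{BKNO}).

\begin{cor}\label{C}
Let $\bar\rho$ be semisimple.
\begin{itemize}
\item[i)] A section $v$ of $\bigwedge^nH^1(\T)$ over $U_\T$ lies in $\bH_\pm(\T)$ if and only if $\exp_x^*v=0$ for all crystalline $x\in U_\T$ with $\he(V_x)=\mp1$.
\item[ii)] Let $n\ge2$. A section of $H^1(\T)$ over $U_\T$ which lies in $\Hf(V_x)$ at all crystalline points of one sign is zero. Moreover, no closed subscheme of $\Lag(\T)$ which is generically finite over $U_\T$ contains the Bloch--Kato subgroups of one sign.
\end{itemize}
\end{cor}

Thus the literal analogue of \cite[Thm.~1.3]{BKNO} fails in every rank $\ge4$, even after passing to a finite cover. On the other hand, genericity can be dropped integrally if one passes to reflexive hulls (cf.~\cite[Rem.~1.4]{BKNO}).

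\begin{cor}\label{D}
Let $R$ be a normal domain and $H^0(T)=0$. Then the decomposition of Theorem~\ref{A} extends to a direct sum decomposition of the $R$-module $(\bigwedge^nH^1(T))^{**}$.
\end{cor}

\subsection{Idea of the proofs and earlier work}
The decomposition is the eigenspace decomposition for the Hodge star of an orientation of $H^1(T)$. In \cite{BKNO} the orientation comes from Kato's $\varepsilon$-isomorphism in rank two \cite{Na2,RJ}. Kato's local $\varepsilon$-conjecture would give one in any rank in the same way, but we do not assume it. We construct the orientation at the boundary of cyclotomic weight space. There the Iwasawa cohomology of a $(\varphi,\Gamma)$-module $D$ is approximately isometric to $D$ itself, which has a canonical volume form.

This uses the structure of $D^{\psi=0}$, due to Colmez \cite{Co} and Kedlaya--Pottharst--Xiao \cite{KPX}. The idea of trivializing its determinant is Nakamura's \cite{Na2}, and changes of Hodge filtration were studied in \cite{Na1,IN}. Since the construction also applies to non-\'etale $D$, property 4) reduces to induced characters, where it follows from a global theorem of Nekov\'a\v{r}. Earlier sign computations in higher rank, such as \cite{Ne1,PX,Ne3,GJS}, assume a Panchishkin or a potentially Barsotti--Tate condition.

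An orientation only bounds the Zariski closure from above. For the lower bound we lift the infinite fern of Gouv\^ea--Mazur from the deformation space to $\Lag(\T)$. Density of crystalline points in the deformation space itself is studied in \cite{Ch,BIP,Ao,CMQ}, and with signs in rank two in \cite[App.~A]{BKNO}. We follow Chenevier's tangent space method. The new point is that the relations among the tangent spaces of the trianguline branches do not persist on $\Lag(\T)$, and their failure yields all the directions along the fibre.

\subsection{Vistas}
Three questions are left open: the case $p=2$, the analogue of Theorem~\ref{B} over $K\ne\Q_p$, and the existence of the lifts required in Theorem~\ref{B} when $\bar\rho$ is not semisimple.

\subsection{Contents}
Section~\ref{s2} fixes notation. Section~\ref{s3} constructs the decomposition, and section~\ref{s4} proves property 4). Section~\ref{s5} proves Theorem~\ref{B}, the uniqueness and the corollaries.

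\section{Background}\label{s2}
\subsection{Orientations}\label{ss:or}
Let $H$ be a vector bundle of rank $2n$ over a $\Z[1/2]$-scheme, with a perfect symmetric pairing. We extend pairings to exterior powers by Gram determinants. An \emph{orientation} is a section $\omega$ of $\det H$ with $\langle\omega,\omega\rangle=(-1)^n$.

A Lagrangian $L$ has an orientation $\omega_L=\ell_1\wedge\ell_1^*\wedge\dots\wedge\ell_n\wedge\ell_n^*$, where $(\ell_i)$ is a local basis of $L$ and $\langle\ell_i,\ell_j^*\rangle=\delta_{ij}$. Over a field,
\begin{equation}\label{par}
\omega_L/\omega_{L'}=(-1)^{\dim L/(L\cap L')}.
\end{equation}
Given $\omega$, the conditions $\omega_L=\pm\omega$ define the two families of Lagrangians.

Put $c_n=(-1)^{n(n-1)/2}$ and define $*$ on $\bigwedge^nH$ by $u\wedge v=c_n\langle *u,v\rangle\omega$. Then
\begin{equation}\label{star}
*^2=1,\qquad\langle *u,v\rangle=(-1)^n\langle u,*v\rangle,\qquad *|_{\det L}=\omega_L/\omega .
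\end{equation}
A reflection interchanges the two eigenbundles, so they have equal rank. Over an algebraically closed field of characteristic zero each eigenspace is irreducible under ${\rm SO}(H)$. It is therefore spanned by the lines $\det L$ which it contains.

\subsection{$(\varphi,\Gamma)$-modules}
Let $k$ be a finite field of characteristic $p$ or a finite extension $E$ of $\Q_p$. We enlarge it freely. Let $\CR$ be $k(\!(X)\!)$ or the Robba ring over $E$, respectively, and let $t=\log(1+X)$ in the second case. Write $\sigma_a\in\Gamma\cong\Z_p^\times$. We normalize class field theory so that $\chi_{\rm cyc}$ is $a\mapsto a|a|$.

Let $D$ be a $(\varphi,\Gamma)$-module of rank $r$ over $\CR$. Then $\det D\cong\CR(\delta)$ for a character $\delta$ of $\Q_p^\times$. A basis of $D$ is \emph{normalized} if its wedge is a constant multiple of the standard generator of $\CR(\delta)$. Put $D'=D^*(1)$. The pairing $(\ ,\ ):D\times D'\to\CR$ satisfies $(\sigma_ax,\sigma_ay)=a\sigma_a(x,y)$. Put
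\[
\Res g={\rm res}\Bigl(g\frac{dX}{1+X}\Bigr),\qquad\{x,y\}=\Res(x,y).
\]
The pairing $\{\ ,\ \}$ is $\Gamma$-invariant, and $\varphi$ is adjoint to $\psi$.

De Rham modules over the Robba ring correspond to filtered $(\varphi,N,G_{\Q_p})$-modules, and \'etale ones to admissible ones \cite{Be}. Forgetting the filtration leaves a Weil--Deligne representation $W(D)$ \cite[Prop.~4.1]{BS}, whose subobjects correspond to the saturated submodules of $D$. With $t_D=\dR(D)/\Fil^0$ there is a functorial exact sequence \cite[\S2]{Na1}
\begin{equation}\label{BK}
0\to H^0(D)\to\cris(D)\xrightarrow{(1-\varphi,\,{\rm can})}\cris(D)\oplus t_D\to\Hf(D)\to0 .
\end{equation}
If $D$ is symplectic self-dual, then $\Hf(D)$ is Lagrangian, and $\he(D)$ is defined as before.

\subsection{Iwasawa cohomology}\label{ss:iw}
Put $\gamma=\sigma_{\exp p}$ and $z=\gamma-1$, and let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$. Let $\CR_z$ be the ring $\CR$ in the variable $z$, and $\Lambda\subset\CR_z$ its subring of power series. Let $C_\Iw(D)$ be the $\Gamma_{\rm tor}$-invariants of $[D\xrightarrow{\psi-1}D]$, placed in degrees $1,2$. We use the following results of \cite{CC}, \cite[\S\S I.5, VI.1]{Co} and \cite[\S\S3.1, 4.2--4.4]{KPX}.
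\begin{itemize}
\item[i)] $C_\Iw(D)$ is perfect over $\Lambda$, and modulo $z$ it computes $H^i(D)$. It is dual to $C_\Iw(D')$ under the $\iota$-sesquilinear Iwasawa pairing. After inverting a monic polynomial with roots in the open unit disc, it is a projective module of rank $r$ in degree $1$.
\item[ii)] $M(D):=(D^{\psi=0})^{\Gamma_{\rm tor}}$ is free of rank $r$ over $\CR_z$, and $1-\varphi$ induces $H^1_\Iw(D)\otimes_\Lambda\CR_z\cong M(D)$.
\end{itemize}
Hence $\SD(D):=\det^{-1}_\Lambda C_\Iw(D)$ is a free $\Lambda$-module of rank one with $\SD(D)\otimes\CR_z=\det M(D)$. It is multiplicative in exact sequences, and the Gram determinant pairs it perfectly with $\SD(D')$.

For a representation $T$ over a complete local ring $R$, statement i) holds over $R[\![z]\!]$ with a distinguished polynomial, and defines $\SD(T)$. These constructions commute with base change and with passage to the Robba ring. For a pair $(R,T)$, the line $\SD(T)/z$ thus has a perfect symmetric pairing. Over $U_T$ it is $\det H^1(T)$ with its Gram pairing.

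Define a sesquilinear pairing $M(D)\times M(D')\to\CR_z$ by
\begin{equation}\label{pair}
(p-1)\Res\bigl(\lambda\langle u,v\rangle\bigr)=\{\lambda u,v\}\qquad(\lambda\in\CR_z).
\end{equation}
This extends the Iwasawa pairing, up to a fixed $p$-adic unit by which we rescale the Tate pairing (see \cite[\S VI.1]{Co}, \cite[\S4.2]{KPX}). Indeed, let $u=(1-\varphi)x$ and $v=(1-\varphi)y$ with $x,y$ fixed by $\psi$. Adjunction gives $\{z^lu,v\}=0$ for $l\ge0$, so $\langle u,v\rangle\in\Lambda$. In the Herr complex $x$ gives the cocycle $(-z^{-1}u,x)$, and the cup product is $\{z^{-1}u,v\}=(p-1)\langle u,v\rangle(0)$. The same computation applies after twisting by any character of $\gamma^{\Z_p}$ with Artinian coefficients.

\section{Construction of the local sign decomposition}\label{s3}
\subsection{The boundary of weight space}
Let $1/p<\rho<1$ with $\rho\notin p^\Q$, and let $m\ge1$. A statement holds \emph{for large $(\rho,m)$} if it holds for each $\rho$ close enough to $1$ and all $m$ beyond a bound depending on $\rho$.

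We give series in $X$ the Gauss norm of radius $\rho$, and series in $z$ that of radius $\rho^{1/p^{m-1}}$. A finite field has the trivial absolute value. A non-zero convergent series has a unique dominant term, whose exponent we call its \emph{degree}. Write $g\sim g'$ if $|g-g'|<|g|$. A unit of $\Lambda$ is $\sim$ its constant term, and $\iota g\sim(-1)^{\deg g}g$. Put
\[
Y=\gamma^{p^{m-1}}-1\sim z^{p^{m-1}},\qquad[x]_m=\sum_{\sigma\in\Gamma_{\rm tor}}\sigma\bigl((1+X)\varphi^m(x)\bigr)\in M(D)\quad(x\in D).
\]

\begin{prop}\label{limit}
Let $x\in D$ and $y\in D'$, and let $\rho$ be close to $1$. Then $\langle[x]_m,[y]_m\rangle=g_m(Y)$ for some $g_m\in\CR$. For large $m$ the series $g_m$ converges at radius $\rho$, and $g_m\to(x,\sigma_{-1}y)$ as $m\to\infty$. For fixed $u\in M(D)$ and $v\in M(D')$, the series $\langle u,[y]_m\rangle$ and $\langle[x]_m,v\rangle$ converge at our radius for large $(\rho,m)$.
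\end{prop}
\begin{proof}
Write $\exp(p^m)=1+p^mu_m$ and $\gamma_m=\gamma^{p^{m-1}}$. Then $Y[x]_m=[Y_mx]_m$, where
\[
Y_m=(1+X)^{u_m}\gamma_m-1 .
\]
The spaces $(1+X)^a\varphi^mD$ and $(1+X)^b\varphi^mD'$ are orthogonal unless $p^m\mid a+b$. So $\{\gamma^jY^l[x]_m,[y]_m\}$ vanishes for $0<j<p^{m-1}$, and equals $(p-1)\{Y_m^lx,\sigma_{-1}y\}$ for $j=0$. Likewise $\Res(\gamma^jg(Y))$ vanishes for $0<j<p^{m-1}$, and equals $\Res g$ for $j=0$. By \eqref{pair}, the pairing is $g_m(Y)$ with
\[
\Res(X^lg_m)=\{Y_m^lx,\sigma_{-1}y\}\qquad(l\in\Z).
\]

Choose $\rho_0<\rho$ such that $x$, $y$ and a basis of $D$ are defined on $|X|\ge\rho_0$. On a closed annulus or circle in this region, $\gamma_m\to1$ in operator norm, and $u_m\to1$. Hence $Y_m\to X$ there. In particular $Y_m$ is bijective on the annulus $A=\{\rho_0\le|X|\le\rho_0^{1/p}\}$ and on its boundary circles, for all large $m$. It is then bijective on each $\varphi^{-j}(A)$, because it divides $(1+Y_m)^{p^j}-1$, which acts there as a direct sum of conjugates of $Y_{m+j}|_A$. By gluing, $Y_m^lx$ is defined on $|X|\ge\rho_0$ for all $l\in\Z$. (This is the argument of \cite[Thm.~3.1.1]{KPX}. It is not needed when $k$ is finite.)

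On the circle of radius $\rho$, put $\eta_m=\|Y_m-X\|/\rho\to0$. Once $\eta_m<1$, we have $\|Y_m^l-X^l\|\le\eta_m\rho^l$ for all $l\in\Z$. Therefore
\[
\bigl|\Res\bigl(X^l(g_m-(x,\sigma_{-1}y))\bigr)\bigr|\le C\eta_m\rho^{l+1},
\]
with $C$ independent of $l$ and $m$. The same estimate at $\rho_0$ shows that $g_m$ converges at $\rho$, and the estimate at $\rho$ gives the limit.

Finally, $u=\sum_{j<p^{m-1}}\gamma^j[x_j]_m$ with $x_j=\psi^m((1+X)^{-1}\gamma^{-j}u)$. For large $m$ the $x_j$ are defined on $|X|\ge\rho_0$, so the convergence just proved applies. The case of $v$ is symmetric.
\end{proof}

Choose generators $\xi\in\SD(D)$ and $\xi'\in\SD(D')$ with $\langle\xi,\xi'\rangle=1$. For $r$ linearly independent elements $e=(e_1,\dots,e_r)$ of $D$, define $v_m(e)\in\CR_z$ by
\[
[e_1]_m\wedge\dots\wedge[e_r]_m=v_m(e)\,\xi .
\]
Define $v_m(f)$ in the same way for $f$ in $D'$. Pairing with $\xi'$ shows that $v_m(e)$ converges at our radius for large $(\rho,m)$. By Proposition~\ref{limit}, for large $(\rho,m)$,
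\begin{equation}\label{gram}
v_m(e)\cdot\iota v_m(f)\sim\det\bigl((e_i,\sigma_{-1}f_j)\bigr)\big|_{X=Y}.
\end{equation}
Consequently, for a matrix $P$ over $\CR$ with non-zero determinant,
\begin{equation}\label{change}
v_m(eP)\sim(\det P)(Y)\,v_m(e).
\end{equation}

\begin{lem}\label{integral}
Let $T$ be an $\CO_E$-representation, $e$ a normalized basis of its integral overconvergent $(\varphi,\Gamma)$-module, and $\xi$ a generator of $\SD(T)$. For large $(\rho,m)$ the dominant term of $v_m(e)$ is $cz^d$ with $c\in\CO_E^\times$. The dominant term of the series $v_m(\bar e)$ attached to the reduction of $T$ is $\bar cz^d$.
\end{lem}
\begin{proof}
Let $f$ be a normalized integral basis for $T^*(1)$. The operator $z$ is bijective on the $\psi=0$ part of the integral module \cite{CC}. So by \eqref{pair}, pairings of integral elements have integral coefficients and commute with reduction. The only denominators in $\xi$ and $\xi'$ are distinguished polynomials, whose inverses in $\CR_z$ are integral. Hence $v_m(e)$ and $v_m(f)$ have integral coefficients, and $v_m(e)$ reduces to $v_m(\bar e)$.

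The right side of \eqref{gram} is a constant in $\CO_E^\times$, so $c$ is a unit. Since $cz^d$ dominates at a radius less than $1$, the coefficients of $z^l$ with $l<d$ are non-units.
\end{proof}

\subsection{An index formula}
Put $\kappa(D)=\deg v_m(e)$ for a normalized basis $e$. By \eqref{change}, two such bases give the same value for large $(\rho,m)$.

\begin{prop}\label{index}
If $D$ is de Rham, then $\kappa(D)=0$ for large $(\rho,m)$.
\end{prop}
\begin{proof}
All equalities below hold for large $(\rho,m)$. Taking adapted bases shows that $\kappa$ is additive in exact sequences.

\emph{Step 1: $\kappa$ does not depend on the Hodge filtration.} Two filtrations have a common splitting. So it suffices to treat $D_1\subset D$ with $D/D_1\cong\CR(a\mapsto a^h)/t$, where $h\in\Z$. The $\psi$-complex of this quotient has no $H^2$. Its $H^1$ is the inverse limit under traces of $E\otimes\Q_p(\mu_{p^j})$, twisted by $\chi_{\rm cyc}^h$, and each finite order character of $\Gamma$ occurs once in it. Thus $\SD(D_1)=(\log(1+z)-hp)\SD(D)$ (cf.~\cite[\S3]{Na1}). On the other hand $\det D_1=t\det D$. By \eqref{change}, the wedge of the $[e_i]_m$ is multiplied by a series $\sim\log(1+Y)=p^{m-1}\log(1+z)$. The two factors have the same degree near the boundary.

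\emph{Step 2: rank one.} Let $D=\CR e$, with $e$ fixed by $\Gamma$ and $\varphi e=\alpha e$ for some $\alpha\notin p^\Z$. Then $\psi-1$ is surjective on $D$, and $1-\varphi$ maps $D^{\psi=1}$ isomorphically onto $(\CR^+)^{\psi=0}e$ (see \cite[\S2]{Ch}). By the Mellin transform, $[e]_m$ generates the $\Gamma_{\rm tor}$-invariants of this module over $\Lambda$. So $\kappa(D)=0$. By Step 1 and additivity, $\kappa$ vanishes on crystalline modules with no Frobenius eigenvalue in $p^\Z$.

\emph{Step 3: \'etale modules.} An absolutely irreducible mod $p$ representation is induced from a character of an unramified extension, so it has a crystalline lift. After a residually trivial unramified twist, Step 2 applies to the lift. By Lemma~\ref{integral} and additivity, $\kappa$ vanishes on all mod $p$ representations. By the same lemma it vanishes on all \'etale modules.

\emph{Step 4: the general case.} We may assume that $W=W(D)$ is absolutely irreducible of rank $r$. Choose $W_1\not\cong W$ as in Step 2 such that $W\oplus W_1$ has Newton number zero. Filter $W\oplus W_1$ with jumps $-b$ and $rb$, of multiplicities $r$ and $1$, so that the line $\Fil^{rb}$ lies in neither summand. The only non-zero proper subobjects are $W$ and $W_1$, and their Hodge numbers are $-rb$ and $-b$. So the filtration is admissible for large $b$. Steps 1--3 give $\kappa(D)=0$.
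\end{proof}

\subsection{The orientation}
Let $D$ be symplectic self-dual of rank $2n$. Choose a symplectic basis $b=(e_1,f_1,\dots,e_n,f_n)$ with $(e_i,f_i)=1$. It is normalized, and $\sigma_{-1}$ acts on its wedge by $(-1)^n$. For a generator $\xi$ of $\SD(D)$, formula \eqref{gram} gives
\[
v_m(b)\cdot\iota v_m(b)\cdot\langle\xi,\xi\rangle\sim(-1)^n .
\]
So $v_m(b)\sim c$ for a constant $c$. By Hensel's lemma there is a unique $c'\sim(-1)^nc$ such that $c'\xi(0)\in\SD(D)/z$ has square $(-1)^n$ under the pairing. This element does not depend on $\xi$. By \eqref{change}, two choices of $b$ give the same element for large $(\rho,m)$.

There are only two elements of square $(-1)^n$. Fix an ultrafilter on the set of $(\rho,m)$ which refines the filter ``large $(\rho,m)$'', and let $\omega_D$ be the limit of $c'\xi(0)$ along it. The uniqueness in Theorem~\ref{A} will show that the resulting decomposition does not depend on this choice. The element $\omega_D$ is compatible with isometries, orthogonal sums and extension of $k$.

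This defines $\omega_T$ when $R$ is a field. If $R$ is complete local, let $\omega_T\in\SD(T)/z$ be the unique element of square $(-1)^n$ which lifts $\omega_{\bar T}$. In general, work on each factor of $R$. These elements commute with base change. This is clear for homomorphisms of complete local rings. A map from such a ring to $E$ factors through $\CO_E$, and the case $\CO_E\to E$ is Lemma~\ref{integral}.

Over $U_T$ the element $\omega_T$ is an orientation of $H^1(T)$. We define $\bH_\pm(T)$ to be the $\pm1$-eigenbundles of its star operator. Properties 1)--3) of Theorem~\ref{A} follow from \S\ref{ss:or}, and a Lagrangian $L$ has sign $\omega_L/\omega_T$.

\section{Local sign decomposition for de Rham representations}\label{s4}
In this section $D$ is a symplectic self-dual de Rham module of rank $2n$ with $H^0(D)=0$. It need not be \'etale. Put
\[
\mathbf c(D)=(-1)^n\,\he(D)\,\omega_{\Hf(D)}/\omega_D\in\{\pm1\}.
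\]
This is multiplicative in orthogonal sums. We prove that $\mathbf c(D)=1$, which gives property 4).

\subsection{Lagrangian submodules}
Suppose that $D$ has a saturated Lagrangian submodule $D_+$. Put $D_-=D/D_+=D_+'$ and $h=\dim H^0(D_-)$, and write $\det D_+=\CR(\delta)$. By duality, the image $L$ of $H^1(D_+)$ in $H^1(D)$ is Lagrangian.

\begin{lem}\label{sub}
We have $\omega_L=(-1)^h\delta(-1)\,\omega_D$.
\end{lem}
\begin{proof}
Choose generators $\xi_\pm$ of $\SD(D_\pm)$ with $\langle\xi_+,\xi_-\rangle=1$. Then $\xi=c_n\xi_+\wedge\xi_-$ generates $\SD(D)$. Extend a normalized basis $e$ of $D_+$ to a symplectic basis $b=(e_1,f_1,\dots)$, so that $v_m(b)=v_m(e)v_m(f)$. By \eqref{gram},
\[
v_m(e)\cdot\iota v_m(f)\sim(-1)^n\delta(-1).
\]
Both factors have degree zero by Proposition~\ref{index}. So $v_m(b)\sim(-1)^n\delta(-1)$. It remains to show that $\xi(0)=(-1)^h\omega_L$.

Determinants of perfect complexes commute with base change. Hence $\xi(0)$ is determined by the exact sequence
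\[
0\to H^0(D_-)\to H^1(D_+)\to H^1(D)\to H^1(D_-)\to H^2(D_+)\to0
\]
together with its Tate pairings. The two middle maps are adjoint, and the two connecting maps are adjoint up to a universal sign. Choose a basis of $H^1(D_+)$ extending one of $H^0(D_-)$, an isotropic complement of $L$, and the dual bases. This shows that the whole diagram is determined up to isomorphism by $n$ and $h$. So $\xi(0)/\omega_L$ depends only on $n$ and $h\le n$, and we may compute it in one example.

Take $h$ copies of the Kummer extension of $\Q_p$ by $\Q_p(1)$ with class $1+p$, and $n-h$ copies of $\mu(1)\oplus\mu^{-1}$, where $\mu\ne1$ is unramified. Let $D_+$ correspond to $\Q_p(1)^h\oplus\mu(1)^{n-h}$. The universal norms in $H^1(\Q_p(1))$ are spanned by $p$. So near $z=0$ the module $H^1_\Iw(D_+)$ has a basis $(\ell_i)$ which reduces to a basis of $L$, and $H^2_\Iw(D_+)=(\Lambda/z)^h$. We may thus take locally $\xi_+=z^h\bigwedge\ell_i$ and $\xi_-=(\iota z)^{-h}\bigwedge\ell_i^*$. Since $z/\iota z=-(1+z)$, we get $\xi(0)=(-1)^h\omega_L$.
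\end{proof}

\begin{prop}\label{met}
If $W(D)$ has a Lagrangian subobject, then $\mathbf c(D)=1$.
\end{prop}
\begin{proof}
Let $W_+$ be the subobject and $D_+$ the corresponding submodule. We have $L\cap\Hf(D)=\ker(\Hf(D)\to\Hf(D_-))$. Let $Q'$ be the cokernel of $\cris(D)\to\cris(D_-)$. By \eqref{BK}, the space $\Hf(D_-)$ has dimension $\dim t_{D_-}+h$, and the cokernel of $\Hf(D)\to\Hf(D_-)$ is $Q'/(1-\varphi)$. So \eqref{par} gives
\[
\omega_{\Hf(D)}/\omega_L=(-1)^{\dim t_{D_-}+h+\dim Q'/(1-\varphi)}.
\]

On $Q=D_{\rm st}(D)/\ker N$ the form $(x,Ny)$ is symmetric, non-degenerate and $\varphi$-invariant. The image $J$ of $D_{\rm st}(D_+)$ is isotropic, and $Q'=J^\perp/J$. An orthogonal transformation $g$ satisfies $\det(-g)=(-1)^{\dim\ker(g-1)}$. Hence
\[
(-1)^{\dim Q'/(1-\varphi)}=\det(-\varphi\,|\,Q')=\det(-\varphi\,|\,Q).
\]
By additivity and duality of epsilon constants \cite[(3.4.7), \S4.1]{Ta}, we have $\varepsilon(D)=(\det W_+)(-1)\det(-\varphi\,|\,Q)$.

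Let $k_1,\dots,k_n$ be the weights of $D_+$. Then $\delta(-1)=(-1)^{\sum k_i}(\det W_+)(-1)$ and $\dim t_{D_-}=\#\{i:k_i\le0\}$. By Lemma~\ref{sub},
\[
\omega_{\Hf(D)}/\omega_D=\varepsilon(D)\prod_{k_i>0}(-1)^{k_i}\prod_{k_i\le0}(-1)^{k_i+1}.
\]
The non-positive weights of $D$ are the $\min(k_i,1-k_i)$. So the two products together equal $(-1)^n\Gamma(D)$.
\end{proof}

We now work with coefficients in $\overline\Q_p$, where $-1$ is a square. If $W(D_1)\cong W(D_2)$, then $W(D_1\oplus D_2)$ has a diagonal Lagrangian, and so $\mathbf c(D_1)=\mathbf c(D_2)$. For a symplectic Artin representation $W$ of $G_{\Q_p}$, we may therefore define $\mathbf c(W)=\mathbf c(D)$ for any $D$ with $W(D)=W\otimes|\cdot|^{1/2}$. Such a $D$ automatically has $H^0(D)=0$.

For a general $D$, let $J\subset W(D)$ be a maximal isotropic subobject. Then $W(D)\oplus J^\perp/J$ has a Lagrangian, and $J^\perp/J$ is an orthogonal sum of irreducible symplectic objects. These have $N=0$ and are Artin representations twisted by $|\cdot|^{1/2}$. So it suffices to prove that $\mathbf c(W)=1$ for all symplectic Artin representations $W$.

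By \cite[III, Thm.~5.1]{Ma}, a symplectic character of a finite group is an integral combination of characters $\chi+\bar\chi$ and of characters induced from two-dimensional quaternion characters. The former have $\mathbf c=1$ by Proposition~\ref{met}. We are reduced to
\[
\mathbf c(\phi):=\mathbf c(\Ind_{K'}^{\Q_p}\phi),
\]
where $K'/K$ is a quadratic extension of finite extensions of $\Q_p$, and $\phi$ is a finite order character of $K'^\times$ whose restriction to $K^\times$ is the quadratic character $\omega_{K'/K}$.

\subsection{Induced characters}
Let $\varsigma$ generate ${\rm Gal}(K'/K)$. Let $\Sigma$ be a set of embeddings $K'\to\overline\Q_p$ which contains exactly one element of each pair $\{\tau,\tau\varsigma\}$. Put
\[
\delta_{\phi,\Sigma}=\phi\,|\cdot|_{K'}^{1/2}\prod_{\tau\in\Sigma}\tau .
\]
Its restriction to $K^\times$ is $\omega_{K'/K}\chi_{\rm cyc}$, so it is a character of $G_{K'}$. Its induction to $G_{\Q_p}$ is symplectic self-dual and de Rham with weights $0$ and $1$, and it computes $\mathbf c(\phi)$.

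We use two global results, for a totally real field $F$ and our odd prime $p$.
\begin{itemize}
\item[a)] Let $\mathbf V$ be the self-dual $p$-adic representation of a cuspidal Hilbert newform over $F$ of parallel weight two and trivial central character. Then $(-1)^{\dim\Hf(F,\mathbf V)}$ is the global root number \cite[Thm.~C]{Ne3}.
\item[b)] Let $\mathbf V_1,\mathbf V_2$ be two such representations, having self-dual lattices with isometric reductions. For a finite place $v$, let $\bar L_1,\bar L_2$ be the reductions of the Bloch--Kato conditions at $v$, and put $d_v=\dim\bar L_1/(\bar L_1\cap\bar L_2)$. Then
\[
\dim\Hf(F,\mathbf V_1)-\dim\Hf(F,\mathbf V_2)\equiv\sum_vd_v\pmod2
\]
by \cite[Thm.~1.4]{MR}. For $v\nmid p$ we have $(-1)^{d_v}=\varepsilon_v(\mathbf V_1)/\varepsilon_v(\mathbf V_2)$ by \cite{Ne2}. See also \cite[\S\S1.3.1, 6.1]{BKNO}.
\end{itemize}

\begin{lem}\label{cong}
If $\delta_{\phi_1,\Sigma_1}$ and $\delta_{\phi_2,\Sigma_2}$ have the same non-trivial reduction, then $\mathbf c(\phi_1)=\mathbf c(\phi_2)$.
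\end{lem}
\begin{proof}
Choose a totally real field $F$ and a CM extension $F'/F$ with $F\otimes\Q_p=K$ and $F'\otimes\Q_p=K'$. An isomorphism $\overline\Q_p\cong\mathbb C$ makes $\Sigma_i$ a CM type. The characters $\omega_{F'/F}$, $\phi_i$ and $\prod_{\tau\in\Sigma_i}\tau/|\tau|$ define a unitary character of the subgroup $\mathbb A_F^\times K'^\times F_\infty'^\times/F^\times$ of the idele class group of $F'$. This subgroup is closed, being compact modulo $\mathbb A_F^\times/F^\times$.

Extend the character to the idele class group and multiply it by $|\cdot|^{1/2}$. The result is an algebraic Hecke character, whose $p$-adic avatar $\Psi_i$ restricts to $\delta_{\phi_i,\Sigma_i}$ on $K'^\times$. Twist $\Psi_2$ by the Teichm\"uller lift of $\bar\Psi_1/\bar\Psi_2$, which is trivial on $\mathbb A_F^\times$ and on $K'^\times$. We may thus assume that $\bar\Psi_1=\bar\Psi_2$.

The representations $\mathbf V_i=\Ind_{F'}^F\Psi_i$ come from theta series as in a). Their archimedean root numbers agree, and $F$ has a single place $\mathfrak p$ above $p$. So a) and b) give
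\[
(-1)^{d_{\mathfrak p}}=\varepsilon_{\mathfrak p}(\mathbf V_1)/\varepsilon_{\mathfrak p}(\mathbf V_2)=\he(V_1)/\he(V_2),\qquad V_i=\Ind_{K'}^{\Q_p}\delta_{\phi_i,\Sigma_i}.
\]
The second equality uses inductivity in degree zero and $\Gamma(V_i)=1$. The induced lattices in $V_1$ and $V_2$ are generic, because the common reduction of the characters is non-trivial. By Shapiro's lemma, \eqref{par} and property 3), $(-1)^{d_{\mathfrak p}}$ is the ratio of the signs of $\Hf(V_1)$ and $\Hf(V_2)$.
\end{proof}

\begin{prop}
We have $\mathbf c(\phi)=1$. Hence property 4) of Theorem~\ref{A} holds.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the set of characters $K'^\times\to\overline\F_p^\times$ which restrict to $\omega_{K'/K}\bar\chi_{\rm cyc}$ on $K^\times$. It is a torsor under the group of mod $p$ characters of $K'^\times/K^\times$. That group is cyclic and non-trivial, and is generated by the reduction $\theta$ of $\tau/\tau\varsigma$ for any $\tau$.

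For fixed $\Sigma$, every element of $\mathcal C$ is some $\bar\delta_{\phi,\Sigma}$. Exchanging $\tau$ and $\tau\varsigma$ in $\Sigma$ multiplies it by $\theta^{\pm1}$. So by Lemma~\ref{cong}, $\mathbf c$ defines a function on $\mathcal C\setminus\{1\}$ which takes the same value at two elements differing by $\theta$. A cycle with one vertex removed is connected, so this function is constant. Every $\phi$ has some $\Sigma$ with $\bar\delta_{\phi,\Sigma}\ne1$. Thus $\mathbf c(\phi)$ depends only on $K'/K$.

If $K'/K$ is unramified, take $\phi$ unramified. Then $\Ind_{K'}^K\phi$ is reducible of determinant one, so $\mathbf c(\phi)=1$ by Proposition~\ref{met}. If $K'/K$ is ramified, take $\phi$ of order prime to $p$. Then $\Ind_{K'}^K\phi$ is tame. It is therefore either reducible or induced from the unramified quadratic extension of $K$, and both cases have been treated.
\end{proof}

\section{The Zariski closure and characterization of the signed submodules}\label{s5}
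\subsection{Set up}
Put $g=\dim{\rm Sp}_{2n}=2n^2+n$. The ring $R^\square$ is a $\Z_p$-flat domain of relative dimension $2g$ \cite[\S1.2]{PQ}, and this remains true after enlarging the coefficients. So $\Lag_\epsilon(\T)$ is integral if it is non-empty. Its generic fibre $\mathcal Y$ then has dimension $2g+n(n-1)/2$.

Fix distinct Hodge--Tate weights. The crystalline locus in $\Spec R^\square[1/p]$ with these weights is smooth of dimension $g+n^2$, and is formally smooth over the moduli of symplectic filtered $\varphi$-modules \cite[\S3.3]{Ki}, \cite[\S3]{BG}. Call a point of it \emph{good} if
\begin{itemize}
\item[i)] the eigenvalues of $\varphi$ are distinct and different from $1$, and no ratio of two of them is $p$;
\item[ii)] the Hodge flag is opposite to every $\varphi$-stable complete symplectic flag.
\end{itemize}
These are dense open conditions. So good points are dense in every affinoid neighbourhood in the crystalline locus.

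Let $\mathcal S\subset\mathcal Y$ be the set of $(x,\Hf(V_x))$ where $V_x$ is crystalline with distinct weights, $1$ is not an eigenvalue of $\varphi$, and $(-1)^n\he(V_x)=\epsilon$. Suppose that $\bar\rho$ has a lift as in Theorem~\ref{B}. For crystalline representations $\he$ depends only on the weights, so $\mathcal S$ is non-empty. Let $Z$ be its reduced Zariski closure in $\mathcal Y$.

We use cohomology and base change for families of $(\varphi,\Gamma)$-modules from \cite{KPX}. Let $D=D_{\rm rig}(V_x)$ for a point of $\mathcal S$, and put
\[
\Delta=\dR(D),\qquad F=\Fil^0\Delta .
\]
Fix $N$ such that all weights of $t^ND$ are positive. Since $1$ and $p^{-1}$ are not eigenvalues, all the modules $t^jD$ and their subquotients have vanishing $H^0$ and $H^2$. There are isomorphisms
\[
\exp:\Delta\xrightarrow{\ \sim\ }H^1(t^ND),\qquad\exp^*:H^1(D)/\Hf(D)\xrightarrow{\ \sim\ }F,
\]
and $\Hf(D)$ is the image of $H^1(t^ND)$. Consequently $\Hf$ is a subbundle over a small affinoid neighbourhood $S_0$ of $x$ in the crystalline locus, and it defines a map $S_0\to Z$.

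The regular locus of $Z$ is open and non-empty, so it meets $\mathcal S$. Moving in $S_0$, we find a good point $y=(x,\Hf(V_x))$ at which $Z$ is regular. Enlarge $E$ so that $y$ and the eigenvalues of $\varphi$ are defined over $E$.

\subsection{Tangent vectors}
Over the first infinitesimal neighbourhood of $y$ in $\mathcal Y$, let $\widetilde D$ and $\widetilde L$ be the universal module and Lagrangian. The map of free modules
\[
H^1(t^N\widetilde D)\to H^1(\widetilde D)/\widetilde L
\]
vanishes at $y$. Its derivative is a linear map
\[
\Theta:T_y\mathcal Y\to{\rm Hom}(\Delta,F).
\]
It kills $T_yS_0$, which is a subspace of $T_yZ$ of dimension $g+n^2$.

Let $\mathfrak b\subset{\rm End}\,F$ be the stabilizer of the Hodge flag. A $\varphi$-stable Lagrangian $I\subset\Delta$ is a complement of $F$. Let $\pr_I:\Delta\to F$ be the projection along $I$.

\begin{prop}\label{branch}
Let $\mathcal G$ be a $\varphi$-stable complete flag in $\Delta/I\cong F$. Then $\Theta(T_yZ)$ contains $A\circ\pr_I$ for every $A\in\mathfrak b$ which preserves $\mathcal G$.
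\end{prop}
\begin{proof}
Let $0\to P\to D\to Q\to0$ be the sequence corresponding to $I$. The flag $\mathcal G$ triangulates $Q$, with parameters $\delta_1,\dots,\delta_n$. By ii), the weights of $P$ are positive, and those of the $\delta_i$ are non-positive and decreasing. In particular $H^1(P)=\Hf(D)$.

\emph{The family.} Let $\langle\cdot\rangle:\Q_p^\times\to1+p\Z_p$ be the projection which is trivial on $p$. Deform $\delta_i$ to $\delta_i\langle\cdot\rangle^{s_i}$ over a small polydisc $S$ with coordinates $s_1,\dots,s_n$. By i), the obstruction groups $H^2$ for lifting the successive extension classes vanish. So $Q$ extends to a trianguline family over $S$ with these parameters. Extend $P$ as $Q^*(1)$, and lift the class of $D$ in $H^1({\rm Sym}^2(P)(-1))$ in the same way. This gives a symplectic family $D_S$ with a Lagrangian submodule $P_S$.

By \cite[Thm.~0.2]{KL}, after shrinking $S$ the family comes from a Galois representation. Extend the symplectic frame of $V_x$ and shrink $S$ again. Together with the Lagrangian subbundle $H^1(P_S)$, this defines a map $S\to\mathcal Y$ through $y$.

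The points with $s_i\in(p-1)\Z$ and $0\gg s_1\gg\dots\gg s_n$ are Zariski dense in $S$. At such a point all $2n$ parameters are crystalline, with strictly decreasing weights and widely separated slopes. Each successive extension class then lies in the $H^1$ of a crystalline module with positive weights and vanishing $H^2$. By \eqref{BK} and the Euler characteristic formula, this $H^1$ equals $\Hf$. So the fibre of $D_S$ is crystalline, and its Bloch--Kato subgroup is the fibre of $H^1(P_S)$. These points lie in $\mathcal S$. Hence $S$ maps to $Z$.

\emph{The derivative.} On $S$, the map defining $\Theta$ factors as
\[
H^1(t^ND_S)\to H^1(t^NQ_S)\to H^1(Q_S).
\]
The second arrow vanishes at the origin. So on a tangent vector of $S$ we have $\Theta=A\circ\pr_I$, where $A\in{\rm End}(\dR(Q))={\rm End}\,F$ is the derivative of the second arrow. By functoriality, $A$ preserves $\mathcal G$.

It also preserves the Hodge flag. Indeed, let $b\in\Fil^j\dR(Q)$ with $0\le j\le N$. Then $\exp(b)$ already dies in $H^1(t^jQ)$. So $Ab$ lies in $\exp^*H^1(t^jQ)\subset\Fil^j$.

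Finally, the $i$-th diagonal entry of $A$ is the corresponding derivative for $\CR(\delta_i\langle\cdot\rangle^{s_i})$. Near the origin, the cohomology of this module modulo $t^N$ is computed by $[\CO_S\xrightarrow{s_i}\CO_S]$. This is because exactly one of its $N$ Sen weights vanishes at the origin, and it does so to first order. So the map between the two line bundles $H^1$ has a simple zero along $s_i=0$, and the diagonal entry is a non-zero multiple of $ds_i$. The two flags are opposite, so $A$ runs through their entire common stabilizer.
\end{proof}

\begin{prop}\label{span}
$\Theta(T_yZ)$ contains every $\lambda:\Delta\to F$ with $\lambda|_F\in\mathfrak b$.
\end{prop}
\begin{proof}
Fix $I$. We first show that the endomorphisms $A$ of Proposition~\ref{branch} span $\mathfrak b$ as $\mathcal G$ varies (cf.~\cite{Ch,HMS}). Let $F_1\subset\dots\subset F_n=F$ be the Hodge flag, and $u_1,\dots,u_n$ the images of an eigenbasis of $\Delta/I$. Fix $i$. By ii), the space $J=\langle u_{i+1},\dots,u_n\rangle$ is a complement of $F_i$. Let $\phi_i$ be a linear form with kernel $F_{i-1}+J$.

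For $j\le i$, let $w_j$ be the projection of $u_j$ to $F_i$ along $J$, and choose $\mathcal G$ through $J$ and $J+Eu_j$. Then $w\mapsto\phi_i(w)w_j$ preserves both flags. The $w_j$ span $F_i$, so we obtain $F_i\otimes\phi_i$. The sum of these spaces over $i$ is $\mathfrak b$. Thus $\mathfrak b\circ\pr_I\subset\Theta(T_yZ)$ for every $I$.

Now choose a symplectic eigenbasis $e_1,f_1,\dots,e_n,f_n$ of $\Delta$. Let $I=\langle e_1,\dots,e_n\rangle$, and let $I_j$ be obtained by replacing $e_j$ by $f_j$. The map $\pr_{I_j}-\pr_I$ kills $F$ and all $e_i$ with $i\ne j$. It sends $e_j$ to $v_j=\pr_{I_j}(e_j)$. By ii) we have $v_j\notin F_{n-1}$, so $\mathfrak bv_j=F$. Therefore the spaces $\mathfrak b\circ(\pr_{I_j}-\pr_I)$ together span ${\rm Hom}(\Delta/F,F)$. Adding $\mathfrak b\circ\pr_I$ gives the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Since $Z$ is regular at $y$, Proposition~\ref{span} gives
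\[
\dim_yZ=\dim T_yZ\ge(g+n^2)+\Bigl(n^2+\frac{n(n+1)}2\Bigr)=2g+\frac{n(n-1)}2=\dim\mathcal Y .
\]
Hence $Z=\mathcal Y$, which is dense in $\Lag_\epsilon(\T)$. This proves the second assertion of the theorem, with $\mathcal S$ as the dense set. The first assertion follows from the next lemma.

\begin{lem}
A semisimple $\bar\rho$ has crystalline symplectic self-dual lifts with distinct weights and with either value of $\he$.
\end{lem}
\begin{proof}
Over $\overline\F_p$, the representation $\bar\rho$ is an orthogonal sum of pieces of two kinds: $\bar r\oplus\bar r^*(1)$ with $\bar r$ irreducible, and irreducible symplectic $\bar r$. In both cases $\bar r=\Ind_{K'}^{\Q_p}\bar\delta$ with $K'/\Q_p$ unramified.

For the first kind, lift $\bar\delta$ to an unramified character times $\prod_\tau\tau^{k_\tau}$. The $k_\tau$ may be changed by arbitrary multiples of $p^{[K':\Q_p]}-1$.

For the second kind, the alternating form pairs $\bar\delta$ with a different conjugate $\bar\delta^\varsigma$, and necessarily $\varsigma^2=1$. Let $K$ be the fixed field of $\varsigma$. Then $\Ind_{K'}^K\bar\delta$ is a non-degenerate plane, so $\bar\delta$ lies in the set $\mathcal C$ of section~\ref{s4}. It therefore has a lift
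\[
\phi\,|\cdot|_{K'}^{1/2}\prod_{\tau\in\Sigma}\tau^{k_\tau}(\tau\varsigma)^{1-k_\tau},
\]
with $\phi$ the unramified quadratic character. The $k_\tau$ may be changed by arbitrary multiples of $p^{[K:\Q_p]}+1$.

We obtain crystalline lifts with weights $k_i,1-k_i$ for $1\le i\le n$, where each $k_i$ is free to move in a residue class modulo an even integer. So the weights can be made distinct. Replacing a positive $k_1$ by a negative integer in its class changes the sign of $\Gamma$, and hence that of $\he$.
\end{proof}

\subsection{Uniqueness and the corollaries}
\begin{lem}\label{lattice}
After a finite extension of $E$, every symplectic self-dual $E$-representation has a self-dual lattice with semisimple reduction.
\end{lem}
\begin{proof}
A compact subgroup of ${\rm GSp}_{2n}(E)$ fixes a point of the building, and after a finite extension it fixes a hyperspecial point. This gives a self-dual lattice. Choose a maximal stable isotropic flag in its reduction, and a cocharacter $\lambda$ of ${\rm Sp}_{2n}$ over $\CO_E$ which splits a lift of the flag. Conjugate by $\lambda(a)$, where $a$ has small positive valuation. The representation stays integral, and its new reduction is the associated graded of the old one. This is semisimple by maximality of the flag.
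\end{proof}

\begin{proof}[Proof of the uniqueness in Theorem~\ref{A}]
Let $\bH'_\pm$ be another system of decompositions satisfying 3) and 4). First let $\bar\rho$ be semisimple. The condition $\det L\subset\bH'_\epsilon(\T)$ is closed on $\Lag_\epsilon(\T)$, so it holds everywhere by Theorem~\ref{B}. By \S\ref{ss:or}, we get $\bH_\epsilon\subset\bH'_\epsilon$ at all points of characteristic zero, for both signs. The two decompositions therefore agree at these points.

By Lemma~\ref{lattice} and property 3), they agree for every $V$ over a finite extension of $\Q_p$ with $H^0(V)=0$. For an arbitrary $\bar\rho$ the ring $R^\square$ is a flat domain, so such points are dense in $U_\T$ and the decompositions agree over $U_\T$. Finally, every pair over a complete local ring is a base change of a universal one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The map $\exp^*$ is dual to $\exp$, whose image lies in $\Hf$. So $\exp_x^*v=0$ whenever $v(x)$ is orthogonal to $\det\Hf(V_x)$. The converse holds at the points of $\mathcal S$.

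Let $\eta=\pm1$. The Bloch--Kato subgroups with $\he=-\eta$ have sign $\epsilon=(-1)^{n+1}\eta$. By Theorem~\ref{B} and \S\ref{ss:or}, the section $v$ is killed by all the corresponding maps $\exp_x^*$ if and only if it is orthogonal to $\bH_\epsilon(\T)$. By \eqref{star}, the orthogonal complement of $\bH_\epsilon(\T)$ is $\bH_\eta(\T)$. This proves i).

For ii), Theorem~\ref{B} shows that such a section lies in every Lagrangian of one family. For $n\ge2$ these Lagrangians have zero intersection. The last assertion holds because $\Lag_\epsilon(\T)$ has positive relative dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
The generic point of $\Spec R$ lies in $U_T$, by duality. Let $\mathfrak q$ be a prime of height one. By duality over the discrete valuation ring $R_{\mathfrak q}$, the torsion-free quotient of $H^1(T)_{\mathfrak q}$ is a self-dual lattice. The generic orientation has Gram determinant $\pm1$, so it generates the determinant of this lattice. Hence $*$ preserves the $n$-th exterior power of the lattice.

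The module $(\bigwedge^nH^1(T))^{**}$ is the intersection of these exterior powers over all $\mathfrak q$. It is therefore stable under the projectors $(1\pm*)/2$.
\end{proof}

\end{document}
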